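\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{assumption}[equation]{Basic Assumption}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\capO}{\mathcal{O}}
\newcommand{\capM}{\mathcal{M}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}

\title[Model structures on modules over operads]{Model structures on algebras and modules over operads by reduction to coproduct inclusions}
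\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Harper \cite{Harper} proved that a monoidal model category $\C$ passes its model structure on to the algebras and the left modules over an operad $\capO$. He needs the monoid axiom if $\capO$ is a non-$\Sigma$ operad, and a cofibrancy condition if $\capO$ is a $\Sigma$-operad. This paper gives one short proof of both results, under the original hypotheses.

\begin{assumption}\label{BasicAssumption}
Throughout, $(\C,\otimes)$ is a complete and cocomplete closed symmetric monoidal category. It has a cofibrantly generated model structure, and the domains of the generating cofibrations and generating acyclic cofibrations are small relative to all maps. The pushout product $u\pp v$ of two cofibrations is a cofibration, which is acyclic if $u$ or $v$ is.
\end{assumption}

Write $\capM(\C)$ for the class of transfinite compositions of pushouts of maps $Z\otimes u$, where $Z$ is any object and $u$ is an acyclic cofibration. The \emph{monoid axiom} \cite[Definition 3.3]{SS} says that every map in $\capM(\C)$ is a weak equivalence. The results to be proved are \cite[Theorems 1.2 and 1.4]{Harper}.

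\begin{thm}\label{MainTheorem}
Suppose that $\C$ satisfies the monoid axiom, and let $\capO$ be a non-$\Sigma$ operad in $\C$. Then $\capO$-algebras and left $\capO$-modules each form a cofibrantly generated model category, in which a map is a weak equivalence or a fibration exactly when it is one (objectwise) in $\C$.
\end{thm}

A \emph{symmetric array} is a symmetric sequence of symmetric sequences.

\begin{thm}\label{MainTheorem2}
Suppose that all symmetric sequences (resp.\ all symmetric arrays) in $\C$ are projectively cofibrant, and let $\capO$ be a $\Sigma$-operad in $\C$. Then $\capO$-algebras (resp.\ left $\capO$-modules) form a cofibrantly generated model category, in which a map is a weak equivalence or a fibration exactly when it is one (objectwise) in $\C$.
\end{thm}

The difficulty in both theorems is to understand the pushout of an algebra $A$ along the free map on $i\colon X\to Y$. This is easy when $i$ is a coproduct inclusion $X\to X\amalg Z$. The pushout is then the coproduct of $A$ with a free algebra, and it is a power series in $Z$. We show that \emph{the easy case implies the general one}. Forming the pushout in filtered objects gives a filtration, together with its attaching maps, naturally in $Y$. That certain squares are pushouts can then be checked on coproduct inclusions, because every object under $X$ is a reflexive coequalizer of these.

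\subsection{Some examples of interest}
Theorem~\ref{MainTheorem} covers simplicial sets, symmetric spectra, and unbounded chain complexes over a commutative ring. Theorem~\ref{MainTheorem2} covers chain complexes over a field of characteristic zero, where the statement for algebras is due to Hinich \cite{Hinich}.

\subsection{Relationship to previous work}
The filtration in Proposition~\ref{prop:filtration} is that of \cite[Propositions 7.12 and 7.32]{Harper}, which follows Schwede and Shipley \cite{SS} and Elmendorf and Mandell \cite{EM}. Versions of it underlie the later treatments \cite{Carmona, Mandell, Muro, PS, Pereira, WY}. We deduce the model structures from it as Harper does; the simplification is in its proof. Harper presents the coefficients $\capO_A[t]$ by generators and relations, glues auxiliary objects $Q^t_q$, assembles attaching maps from their faces, and verifies that the resulting colimit has the right universal property. None of these four steps occurs below, and no trees or shuffles are used.

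The closest earlier argument is that of Galatius, Kupers and Randal-Williams \cite[Section 6]{GKRW}. We take from them the idea of defining the filtration by a pushout of filtered algebras, and the filtered object called $\tY$ below; see also Nuiten \cite[Section 4]{Nuiten}. To describe the stages, they first analyze a filtration on the tensor powers of a pushout. That analysis is not needed here either. The definition of $\capO_A$ as a coproduct of left modules comes from Harper and Hess \cite{HH} and Pereira \cite[Definition 5.15]{Pereira}.

Extending a natural statement from free objects by reflexive coequalizers is a standard device. The contribution of this paper is to apply it to the object $Y$ under $X$, a step that I have not seen in earlier proofs.

\section{Preliminaries on algebras and modules over operads}

This section fixes notation and proves two standard formal facts; compare \cite{EKMM, Fresse, Rezk}. To treat both kinds of operad together, let $G_n=\Sigma_n$ in the $\Sigma$ case, and let $G_n$ be the trivial group in the non-$\Sigma$ case.

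\subsection{Sequences and circle products}
A \emph{sequence} $K$ is a family of objects $K[n]\in\C$, $n\geq0$, with right $G_n$-actions. In the $\Sigma$ case this is a symmetric sequence. Sequences form a closed symmetric monoidal category $\Seq$ under Day convolution \cite{Day},
\[
  (K\otimes L)[n]=\coprod_{a+b=n}(K[a]\otimes L[b])\cdot_{G_a\times G_b}G_n .
\]
Evaluation at $n$ has a left adjoint $F_n\colon\C\to\Seq$, and $F_aZ\otimes F_bZ'\cong F_{a+b}(Z\otimes Z')$.

Let $\D$ be a cocomplete closed symmetric monoidal category with a colimit-preserving strong symmetric monoidal functor $\C\to\D$, which we omit from the notation. Our examples are $\C$ itself, $\Seq$ with the functor $F_0$, and the category of filtered objects of Section~\ref{sec:filtered}. For $K\in\Seq$ and $Z\in\D$ put
\[
  K\circ Z=\coprod_{n\geq0}K[n]\otimes_{G_n}Z^{\otimes n}\in\D.
\]
For $\D=\Seq$ this is the circle product, and an \emph{operad} is a monoid for it. The associativity and unit isomorphisms of the circle product, taken for sequences in $\D$ with $Z$ placed at $0$, give an action of $(\Seq,\circ)$ on $\D$. In particular,
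\begin{equation}\label{eq:assoc}
  (K\circ L)\circ Z\cong K\circ(L\circ Z).
\end{equation}

Fix an operad $\capO$. Write $T$ for the monad $\capO\circ-$ on $\D$, and $\Alg(\D)$ for its category of algebras. Then $\Alg(\C)$ is the category of \emph{$\capO$-algebras} and $\Alg(\Seq)$ is the category of \emph{left $\capO$-modules}. We write $*$ for coproducts and pushouts in $\Alg(\D)$, and $\amalg$ for those in $\D$.

\subsection{Colimits of algebras}

\begin{prop}\label{prop:colimits}\quad
\begin{itemize}
\item[(a)] The category $\Alg(\D)$ is cocomplete. The functors $Z\mapsto Z^{\otimes n}$ on $\D$ and the forgetful functor $\Alg(\D)\to\D$ preserve reflexive coequalizers and filtered colimits.
\item[(b)] Suppose that $\Phi\colon\D\to\D'$ preserves colimits, and that there is an isomorphism $\Phi T\cong T\Phi$ compatible with the monad structures. Then the induced functor $\Alg(\D)\to\Alg(\D')$ preserves colimits.
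\end{itemize}
\end{prop}

\begin{proof}
The indexing categories in (a) have final diagonal functors, and $\otimes$ preserves colimits in each variable. So tensor powers preserve these colimits. Hence so does $T$, and the forgetful functor creates them.

For a diagram of algebras $A_d$, consider the reflexive pair of algebra maps
\[
  T\bigl(\colim_d TA_d\bigr)\rightrightarrows T\bigl(\colim_d A_d\bigr),
\]
with the inner colimits taken in $\D$. One map comes from the actions $TA_d\to A_d$, and the other from the canonical maps $TA_d\to T(\colim_d A_d)$. An algebra map out of the coequalizer is a cocone in $\D$ whose components are algebra maps. So the coequalizer is the colimit in $\Alg(\D)$. This completes (a). It also gives (b), since $\Phi$ preserves each part of the construction.
\end{proof}

For an $\capO$-algebra $A$, let $\capO_A$ be the coproduct $A*\capO$ of left $\capO$-modules.

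\begin{prop}\label{prop:coproduct}
There is an isomorphism $\capO_A\circ Z\cong A*TZ$, natural in $Z\in\D$.
\end{prop}

\begin{proof}
The functor $-\circ Z\colon\Seq\to\D$ preserves colimits, and it commutes with $T$ by \eqref{eq:assoc}. It sends $A$ to $A$ and $\capO$ to $TZ$. Apply Proposition~\ref{prop:colimits}(b).
\end{proof}

\section{Filtered objects}\label{sec:filtered}

Here we recall the category in which the pushout will be formed. A \emph{filtered object} is any diagram $M_0\to M_1\to\cdots$ in $\C$. Filtered objects form a closed symmetric monoidal category $\Fil$, with degreewise colimits, under Day convolution
\[
  (M\otimes N)_t=\colim_{a+b\leq t}M_a\otimes N_b .
\]
For $Z\in\C$, let $Z\wt{n}$ be the initial object $\emptyset$ in degrees less than $n$, and constant at $Z$ from degree $n$ on. With the convention $M_s=\emptyset$ for $s<0$, we have
\begin{equation}\label{eq:shift}
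  (M\otimes Z\wt{n})_t\cong M_{t-n}\otimes Z,\qquad
  Z\wt{m}\otimes Z'\wt{n}\cong(Z\otimes Z')\wt{m+n}.
\end{equation}
We identify $Z$ with the constant diagram $Z\wt{0}$, which gives the functor $\C\to\Fil$.

The functors $M\mapsto M_0$ and $M\mapsto\colim_tM_t$ from $\Fil$ to $\C$ are strong symmetric monoidal, preserve colimits, and restrict to the identity on $\C$. So Proposition~\ref{prop:colimits}(b) applies to both.

\begin{defn}
For a map $i\colon X\to Y$ in $\C$, let $\tY$ be the filtered object
\[
  X\xrightarrow{\ i\ }Y\xrightarrow{\ =\ }Y\xrightarrow{\ =\ }\cdots .
\]
For $t\geq1$, let $i_t\colon(\tY^{\otimes t})_{t-1}\to(\tY^{\otimes t})_t$ be the structure map. It is $G_t$-equivariant, because $G_t$ acts on the filtered object $\tY^{\otimes t}$.
\end{defn}

\section{Homotopical analysis of tensor products}

This section collects three consequences of the pushout product axiom. None of them involves the operad.

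\begin{prop}\label{prop:powers}
If $i$ is an acyclic cofibration in $\C$, then so is $i_t$ for every $t\geq1$.
\end{prop}

\begin{proof}
Since $\tY=X\amalg_{X\wt{1}}Y\wt{1}$, formula \eqref{eq:shift} gives
\[
  (M\otimes\tY)_s\cong(M_s\otimes X)\amalg_{M_{s-1}\otimes X}(M_{s-1}\otimes Y).
\]
Suppose that $M$ is constant from degree $t$ on. Then $M\otimes\tY$ is constant at $M_t\otimes Y$ from degree $t+1$ on, and its map from degree $t$ to degree $t+1$ is $(M_{t-1}\to M_t)\pp i$. By induction this applies to $M=\tY^{\otimes t}$. Hence $i_1=i$ and $i_{t+1}\cong i_t\pp i$.
\end{proof}

Diagrams in $\C$ are given the projective model structure \cite[Theorem 11.6.1]{Hirschhorn}. Its weak equivalences and fibrations are objectwise. It is generated by the images of the generating maps of $\C$ under the left adjoints of the evaluation functors.

\begin{prop}\label{prop:orbits}
Let $G$ be a finite group and $K$ a cofibrant right $G$-object. Let $u\colon U\to V$ be a map of left $G$-objects which is an acyclic cofibration in $\C$. Then $K\otimes_Gu$ is an acyclic cofibration.
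\end{prop}

\begin{proof}
Let $p\colon E\to E'$ be a fibration. By adjunction, a lifting problem for $K\otimes_Gu$ against $p$ is an equivariant lifting problem for $\emptyset\to K$ against
\[
  \Map(V,E)\longrightarrow\Map(U,E)\times_{\Map(U,E')}\Map(V,E').
\]
This map is an acyclic fibration by the adjoint form of the pushout product axiom, so a lift exists.
\end{proof}

\begin{prop}\label{prop:sequences}
The category $\Seq$ satisfies Basic Assumption~\ref{BasicAssumption}. In the non-$\Sigma$ case it satisfies the monoid axiom if $\C$ does.
\end{prop}

\begin{proof}
The generating maps $F_nu$ have small domains because evaluation preserves colimits. The pushout product axiom can be checked on generating maps \cite[Lemma 3.5]{SS}, and there it follows from $F_au\pp F_bv\cong F_{a+b}(u\pp v)$.

In the non-$\Sigma$ case $\Seq$ is a product of copies of $\C$, so its acyclic cofibrations $u$ are objectwise. The map $(K\otimes u)[n]=\coprod_{a+b=n}K[a]\otimes u[b]$ is a finite composition of pushouts of its summands. Hence evaluation at $n$ carries $\capM(\Seq)$ into $\capM(\C)$.
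\end{proof}

\section{Proofs}

Both theorems rest on the next proposition, which makes no use of the model structure. We deduce the theorems first, and prove the proposition in Section~\ref{sec:pushouts}.

\begin{prop}\label{prop:filtration}
Let $A$ be an $\capO$-algebra, and let $X\to A$ and $i\colon X\to Y$ be maps in $\C$. As a map in $\C$, the coprojection $j\colon A\to A*_{TX}TY$ is the transfinite composition of a diagram
\[
  A=B_0\to B_1\to B_2\to\cdots
\]
in which $B_{t-1}\to B_t$ is a pushout of $\capO_A[t]\otimes_{G_t}i_t$.
\end{prop}

\subsection{Model structures}

We use Kan's transfer theorem \cite[Theorem 11.3.2]{Hirschhorn} in the following form. Let $\mathcal I$ and $\mathcal J$ be the generating cofibrations and generating acyclic cofibrations of $\C$. Let $F\colon\C\to\mathsf A$ be left adjoint to $U$, with $\mathsf A$ complete and cocomplete. Suppose that the domains of $F\mathcal I$ and $F\mathcal J$ are small, and that $U$ sends transfinite compositions of pushouts of maps in $F\mathcal J$ to weak equivalences. Then $F\mathcal I$ and $F\mathcal J$ generate a model structure on $\mathsf A$ whose weak equivalences and fibrations are the maps that $U$ sends to such.

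\begin{proof}[Proof of Theorems \ref{MainTheorem} and \ref{MainTheorem2}]
We begin with algebras. The category $\Alg(\C)$ is complete, being monadic over $\C$. By Proposition~\ref{prop:colimits}(a) it is cocomplete and its forgetful functor preserves filtered colimits. So free algebras on small objects are small, and transfinite compositions are computed in $\C$. It remains to show that a transfinite composition of maps $j$ as in Proposition~\ref{prop:filtration}, with $i\in\mathcal J$, is a weak equivalence. For such $i$, each $i_t$ is an acyclic cofibration by Proposition~\ref{prop:powers}.

In Theorem~\ref{MainTheorem} the groups $G_t$ are trivial, so each $j$ lies in $\capM(\C)$. This class is closed under transfinite composition, and the monoid axiom applies.

In Theorem~\ref{MainTheorem2} the symmetric sequence $\capO_A$ is cofibrant, so each $\capO_A[t]$ is a cofibrant $\Sigma_t$-object. By Proposition~\ref{prop:orbits} each $j$ is an acyclic cofibration in $\C$, and so is any transfinite composition of such maps.

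Left $\capO$-modules are the algebras over $\capO$ regarded, through $F_0$, as an operad in the symmetric monoidal category $\Seq$. So we apply the result for algebras with $\Seq$ in place of $\C$. Proposition~\ref{prop:sequences} supplies the Basic Assumption and, for Theorem~\ref{MainTheorem}, the monoid axiom. For Theorem~\ref{MainTheorem2} we need all symmetric sequences in $\Seq$ to be cofibrant, which is the hypothesis on symmetric arrays.
\end{proof}

\subsection{Analysis of pushouts}\label{sec:pushouts}

\begin{proof}[Proof of Proposition~\ref{prop:filtration}]
Keep $A$ and $X\to A$ fixed, and let $Y$ vary in the category $X/\C$ of objects under $X$. Regard $A$ and $X$ as constant filtered objects, and use the map $X\to\tY$ to form the pushout
\[
  B=A*_{TX}T\tY\quad\text{in }\Alg(\Fil).
\]
Proposition~\ref{prop:colimits}(b) gives $B_0\cong A*_{TX}TX\cong A$ and $\colim_tB_t\cong A*_{TX}TY$. These isomorphisms respect the coprojections from $A$, so $B_0\to\colim_tB_t$ is $j$.

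Fix $t\geq1$ and put $P=\capO_A[t]\otimes_{G_t}\tY^{\otimes t}$, a summand of $\capO_A\circ\tY$. Proposition~\ref{prop:coproduct} gives a map of filtered objects
\[
  \xi\colon P\longrightarrow\capO_A\circ\tY\cong A*T\tY\longrightarrow B .
\]
In degrees $t-1$ and $t$ it is a commutative square, natural in $Y\in X/\C$:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
  P_{t-1}\ar[r]^-{\xi}\ar[d]_{\capO_A[t]\otimes_{G_t}i_t} & B_{t-1}\ar[d]\\
  P_t\ar[r]^-{\xi} & B_t .
}}
\end{equation}
It suffices to show that this square is a pushout.

\smallskip
\emph{The case of a coproduct inclusion.} Suppose that $i$ is $X\to X\amalg Z$. Then $\tY=X\amalg Z\wt{1}$, so $T\tY=TX*T(Z\wt{1})$, and the map $A*T(Z\wt{1})\to B$ is an isomorphism. Put $E_n=\capO_A[n]\otimes_{G_n}Z^{\otimes n}$. By Proposition~\ref{prop:coproduct} and \eqref{eq:shift},
\[
  B\cong\capO_A\circ Z\wt{1}\cong\coprod_{n\geq0}E_n\wt{n},
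  \qquad\text{and hence}\qquad B_t\cong B_{t-1}\amalg E_t .
\]

Next expand $(X\amalg Z\wt{1})^{\otimes t}$ as a coproduct of words. One word is $Z\wt{1}^{\otimes t}$, which contributes a summand $E_t\wt{t}$ to $P$. The other words are permuted among themselves by $G_t$. Each has the form $W\wt{s}$ with $s<t$, so its map from degree $t-1$ to degree $t$ is an isomorphism. Hence $P_t\cong P_{t-1}\amalg E_t$.

By the naturality in Proposition~\ref{prop:coproduct}, applied to $Z\wt{1}\to\tY$, the map $\xi$ carries the summand $E_t\wt{t}$ of $P$ identically onto the summand $E_t\wt{t}$ of $B$. So the vertical maps of \eqref{eq:square} are coproduct inclusions, and its bottom map is the coproduct of its top map with the identity of $E_t$. Such a square is a pushout.

\smallskip
\emph{The general case.} Every $Y\in X/\C$ is a reflexive coequalizer
\begin{equation}\label{eq:resolution}
  X\amalg(X\amalg Y)\rightrightarrows X\amalg Y\xrightarrow{\ (i,\,\mathrm{id})\ }Y
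\end{equation}
in $X/\C$, where the two coproducts lie under $X$ by their first summands. Both parallel maps are the identity on the outer summands, whose inclusion is the common section. On the middle summand, one is the identity of $X$ and the other is $i$.

The functor $Y\mapsto\tY$ from $X/\C$ to $\Fil$ preserves coequalizers, as one sees in each degree. Therefore $Y\mapsto P$ preserves reflexive coequalizers, by Proposition~\ref{prop:colimits}(a). The free algebra functor and pushout along $TX\to A$ preserve coequalizers, and the forgetful functor $\Alg(\Fil)\to\Fil$ preserves reflexive ones. So $Y\mapsto B$ preserves reflexive coequalizers as well.

It follows that the square \eqref{eq:square} for $Y$ is the coequalizer of the squares for $X\amalg(X\amalg Y)$ and $X\amalg Y$. Those two squares are pushouts by the first case, and a colimit of pushout squares is a pushout square.
\end{proof}

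\begin{rem}
One of the parallel maps in \eqref{eq:resolution} sends part of the complement of $X$ into $X$. It therefore need not respect the decompositions $B\cong\coprod_nE_n\wt{n}$, and these do not descend to a general $Y$. The square \eqref{eq:square} does descend, because it was defined without choosing a complement. This is the reason for forming the pushout in $\Fil$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Carmona}
V.~Carmona, \emph{Enveloping operads and applications}, arXiv:2407.18190.

\bibitem{Day}
B.~Day, \emph{On closed categories of functors}, Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970, 1--38.

\bibitem{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem{EM}
A.~D. Elmendorf and M.~A. Mandell, \emph{Rings, modules, and algebras in infinite loop space theory}, Adv. Math. 205 (2006), 163--228.

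\bibitem{Fresse}
B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem{GKRW}
S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem{Harper}
J.~E. Harper, \emph{Homotopy theory of modules over operads and non-$\Sigma$ operads in monoidal model categories}, J. Pure Appl. Algebra 214 (2010), 1407--1434; arXiv:0801.0191.

\bibitem{HH}
J.~E. Harper and K.~Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013), 1325--1416.

\bibitem{Hinich}
V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Mandell}
M.~A. Mandell, \emph{Operads and operadic algebras in homotopy theory}, arXiv:1912.13047.

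\bibitem{Muro}
F.~Muro, \emph{Homotopy theory of non-symmetric operads}, arXiv:1101.1634; corrections, arXiv:1507.06644.

\bibitem{Nuiten}
J.~Nuiten, \emph{Homotopical algebra for Lie algebroids}, arXiv:1712.03441.

\bibitem{PS}
D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, arXiv:1410.5675.

\bibitem{Pereira}
L.~A. Pereira, \emph{Cofibrancy of operadic constructions in positive symmetric spectra}, arXiv:1410.4816.

\bibitem{Rezk}
C.~Rezk, \emph{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

\bibitem{SS}
S.~Schwede and B.~E. Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. (3) 80 (2000), 491--511.

\bibitem{WY}
D.~White and D.~Yau, \emph{Bousfield localization and algebras over colored operads}, arXiv:1503.06720.

\end{thebibliography}

\end{document}
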